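\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A short proof of synchronization under\\ matrix-weighted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tuna's theorem on the synchronization of neutrally stable linear
systems, coupled through a different output matrix on each edge,
is proved by a single eigenvector computation. The invariance
principle, the auxiliary array, and the perturbation lemma of the
original proof are not needed. The same argument covers discrete
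time, where it doubles the admissible step size.
\end{abstract}

\section{Introduction}

Identical linear systems that are neutrally stable and detectable
can be synchronized by static feedback over any fixed connected
graph. For a common output matrix this was shown in \cite{tuna08ct}
in continuous time and in \cite{tuna08dt} in discrete time; see also
\cite{scardovi08,li11}. In \cite{tuna14} Tuna allowed every edge of
an undirected graph its own output matrix $C_{ij}$. The coupling is
then described by the {\em matrix-weighted Laplacian} $L$, which
acts on a stacked vector $x=(x_1,\ldots,x_q)$ as
\begin{equation}\label{eqn:L}
(Lx)_i=\sum_{j=1}^{q}Q_{ij}(x_i-x_j)\,,\qquad
Q_{ij}=Q_{ji}=Q_{ij}^T\geq 0\,.
\end{equation}
The main result of that paper \cite[Theorem~2]{tuna14} gives
explicit gains under which such an array synchronizes with bounded
solutions, provided that the graph is connected and every edge is
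detectable.

The proof in \cite{tuna14} has several stages. An auxiliary array
with skew-symmetric dynamics is shown to synchronize by LaSalle's
invariance principle. The actual array is then written as this one
driven by decaying modes, and the hypotheses are transferred from
one to the other. Boundedness is deduced from the block triangular
form of the closed loop. Finally, a perturbation lemma shows that
each driven solution approaches some undriven one. Later works give
eigenvector or eigenvalue conditions for the synchronization of
oscillators \cite{tuna15,tuna18} and for the observability of an
array \cite{tuna16}. In \cite{tuna15,tuna16} the passage from such a
condition to synchronization is again made by the invariance
principle.

In this paper all of these stages are replaced by two observations.
First, the average state does not feel the coupling. Once it is
subtracted, both synchronization and boundedness follow from the
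absence of eigenvalues in the closed right half-plane. Second, an
eigenvector for such an eigenvalue has no component along the
decaying modes. The driving term that called for a perturbation
argument is therefore zero, and one inner product finishes the
proof.

The gains are Tuna's, and the tools are old. The free motion of the
average is used in \cite{tuna08ct} for scalar weights. It appears,
together with the reduction to the disagreement subspace, in
\cite{tuna16b} for matrix weights under a dynamic controller.
Pairing an eigenvalue equation with its eigenvector is the textbook
way to relate Lyapunov inequalities to the Popov--Belevitch--Hautus
test \cite{hespanha09}. Our contribution is to apply that step
directly to the whole closed loop. We know of no earlier proof of
the theorem that does so.

\section{Motivation}

The model for the proof is the classical case of two systems with
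skew-symmetric dynamics $S$, coupled by $C^TC$. Their difference
obeys $\dot z=(S-2C^TC)z$, and an eigenpair $(\lambda,v)$ of this
matrix satisfies
\[
(\re\lambda)\,\|v\|^2=-2\|Cv\|^2 .
\]
If $\re\lambda\geq0$, then $Cv=0$ and hence $Sv=\lambda v$, which
detectability forbids. An undirected array whose output matrices are
multiples of one $C$ splits into problems of this kind when its
scalar Laplacian is diagonalized. With unrelated matrices $C_{ij}$
there is in general no such splitting. We will see that the
computation works without it.

\section{Problem definition}

The array consists of the systems
\begin{equation}\label{eqn:system}
\dot x_i=Ax_i+u_i\,,\qquad
u_i=\sum_{j=1}^{q}G_{ij}C_{ij}(x_j-x_i)\,,\qquad i=1,\ldots,q,
\end{equation}
where $A\in\Real^{n\times n}$ and $C_{ij}\in\Real^{m_{ij}\times n}$
are given, $C_{ii}=0$, and the gains
$G_{ij}\in\Real^{n\times m_{ij}}$ are to be chosen. The graph $\G$
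on $\{1,\ldots,q\}$ has an edge $(i,j)$ when $C_{ij}\neq0$. The
systems {\em synchronize} if $x_i(t)-x_j(t)\to0$ for all $i,j$ and
all initial conditions. We write $\bar x=q^{-1}\sum_i x_i$ for the
average, $^*$ for the conjugate transpose, and $\|\cdot\|$ for the
Euclidean norm and its induced matrix norm.

For $v=(v_1,\ldots,v_q)\in(\Complex^n)^q$ put
\[
f_i(v):=\sum_{j=1}^{q}C_{ij}^TC_{ij}(v_j-v_i)\,.
\]
We always assume $C_{ij}=C_{ji}$. Adding the terms $(i,j)$ and
$(j,i)$ then gives
\begin{equation}\label{eqn:identities}
\sum_i f_i(v)=0\,,\qquad
\sum_i v_i^*f_i(v)=-\sum_{i<j}\|C_{ij}(v_i-v_j)\|^2 .
\end{equation}
The only stability result we use is that the solutions of
$\dot z=\Psi z$ (respectively, $z^+=\Psi z$) decay exponentially when
all the eigenvalues of $\Psi$ have negative real part (respectively,
modulus less than one).

\section{Synchronization under neutral stability}

The hypotheses and the gains below are those of
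\cite[Assumption~2 and Algorithm~1]{tuna14}.

\begin{assumption}\label{assume:CT}
The array~\eqref{eqn:system} has the following properties.
\begin{enumerate}
\item The output matrices satisfy $C_{ij}=C_{ji}$, and $\G$ is
connected.
\item $A$ is neutrally stable, i.e., $e^{At}$ is bounded for
$t\geq0$.
\item Every edge is detectable: if $C_{ij}\neq0$ and
$\re\lambda\geq0$, then $Az=\lambda z$ and $C_{ij}z=0$ imply $z=0$.
\end{enumerate}
\end{assumption}

\begin{algorithm}\label{alg:CT}
Take any real matrices $U,W$ such that $[U\ \,W]$ is invertible and
\[
AU=US\,,\qquad AW=WF\,,
\]
with $S$ skew-symmetric and all the eigenvalues of $F$ in the open
left half-plane. Set $G_{ij}:=UU^TC_{ij}^T$.
\end{algorithm}

Such $U,W$ are provided by the real Jordan form of a neutrally
stable matrix. Either may have no columns; if $U$ has none, then
$G_{ij}=0$. These cases need no separate treatment.

\begin{theorem}\label{thm:CT}
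Under Assumption~\ref{assume:CT} and with the gains of
Algorithm~\ref{alg:CT}, the systems~\eqref{eqn:system} synchronize
and their solutions are bounded. In fact,
$x_i(t)-e^{At}\bar x(0)\to0$ exponentially for every $i$.
\end{theorem}

\begin{proof}
The closed loop is
\begin{equation}\label{eqn:closed}
\dot x_i=Ax_i+UU^Tf_i(x)\,.
\end{equation}
By \eqref{eqn:identities} we have $\dot{\bar x}=A\bar x$, so
$\bar x(t)=e^{At}\bar x(0)$ is bounded. Since $f_i$ depends only on
differences, the deviations $x_i-\bar x$ also solve
\eqref{eqn:closed}. They lie in the subspace
$\Z:=\{v\in(\Complex^n)^q:\sum_iv_i=0\}$, which the right side of
\eqref{eqn:closed} maps into itself, again by
\eqref{eqn:identities}. Hence it suffices to show that $v=0$
whenever
\begin{equation}\label{eqn:eigen}
\lambda v_i=Av_i+UU^Tf_i(v)\quad\mbox{for all }i\,,\qquad
v\in\Z\,,\qquad\re\lambda\geq0\,.
\end{equation}

Write $v_i=U\xi_i+W\eta_i$. The components of \eqref{eqn:eigen}
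along $W$ and $U$ are
\[
\lambda\eta_i=F\eta_i\,,\qquad \lambda\xi_i=S\xi_i+U^Tf_i(v)\,.
\]
As $\lambda$ is not an eigenvalue of $F$, the first equation gives
$\eta_i=0$, so that $\xi_i^*U^T=v_i^*$. Multiply the second by
$\xi_i^*$, sum over $i$, and take real parts. Since
$\re\,\xi_i^*S\xi_i=0$, we obtain from \eqref{eqn:identities}
\[
0\leq(\re\lambda)\sum_i\|\xi_i\|^2
=-\sum_{i<j}\|C_{ij}(v_i-v_j)\|^2 .
\]

Thus $C_{ij}(v_i-v_j)=0$ for all $i,j$. Then $f_i(v)=0$, and
\eqref{eqn:eigen} gives $A(v_i-v_j)=\lambda(v_i-v_j)$. By
detectability $v_i=v_j$ on every edge, and by connectivity all the
$v_i$ are equal. Their sum is zero, so $v=0$.
\end{proof}

\section{Discrete-time problem}

We turn to the array
\begin{equation}\label{eqn:DTsystem}
x_i^+=Ax_i+\varepsilon\sum_{j=1}^{q}G_{ij}C_{ij}(x_j-x_i)\,,\qquad
i=1,\ldots,q,
\end{equation}
with step size $\varepsilon>0$. The setting is that of
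\cite[Assumption~3 and Algorithm~2]{tuna14}.

\begin{assumption}\label{assume:DT}
Assumption~\ref{assume:CT} holds with $e^{At}$ replaced by $A^k$,
$k=0,1,\ldots$, and with $\re\lambda\geq0$ replaced by
$|\lambda|\geq1$.
\end{assumption}

\begin{algorithm}\label{alg:DT}
Take any real matrices $U,W$ such that $[U\ \,W]$ is invertible,
$AU=UQ$, and $AW=WF$, with $Q$ orthogonal and all the eigenvalues of
$F$ in the open unit disk. Set $G_{ij}:=UQU^TC_{ij}^T$.
\end{algorithm}

Let $L$ be the Laplacian~\eqref{eqn:L} with
$Q_{ij}=U^TC_{ij}^TC_{ij}U$. It is symmetric, and for $v_i=U\xi_i$
we have
\begin{equation}\label{eqn:Lxi}
(L\xi)_i=-U^Tf_i(v)\,,\qquad
\xi^*L\xi=\sum_{i<j}\|C_{ij}(v_i-v_j)\|^2 .
\end{equation}
In particular, $L\geq0$ and $L^2\leq\|L\|L$. In
\cite[Theorem~3]{tuna14} the step size must satisfy
$\varepsilon\leq\bar\varepsilon$ for some $\bar\varepsilon$ with
$L\geq\bar\varepsilon L^2$, that is, $\varepsilon\|L\|\leq1$. The
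next theorem therefore contains that result.

\begin{theorem}\label{thm:DT}
Let $\varepsilon\|L\|<2$. Under Assumption~\ref{assume:DT} and with
the gains of Algorithm~\ref{alg:DT}, the
systems~\eqref{eqn:DTsystem} synchronize and their solutions are
bounded. In fact, $x_i(k)-A^k\bar x(0)\to0$ exponentially for every
$i$.
\end{theorem}

\begin{proof}
By \eqref{eqn:identities} we have $\bar x^+=A\bar x$, and the
deviations from $\bar x$ solve \eqref{eqn:DTsystem} in the invariant
subspace $\Z$. So it suffices to show that $v=0$ whenever
\[
\lambda v_i=Av_i+\varepsilon UQU^Tf_i(v)\quad\mbox{for all }i\,,
\qquad v\in\Z\,,\qquad|\lambda|\geq1\,.
\]
Write $v_i=U\xi_i+W\eta_i$. The $W$-component reads
$\lambda\eta_i=F\eta_i$, so $\eta_i=0$. By \eqref{eqn:Lxi} the
$U$-component reads $\lambda\xi_i=Q(\xi-\varepsilon L\xi)_i$. Since
$Q$ is orthogonal,
\[
\|\xi\|^2\leq|\lambda|^2\|\xi\|^2=\|\xi-\varepsilon L\xi\|^2
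\leq\|\xi\|^2-\varepsilon(2-\varepsilon\|L\|)\,\xi^*L\xi\,.
\]
Hence $\xi^*L\xi=0$, that is, $C_{ij}(v_i-v_j)=0$ for all $i,j$.
Then $Av_i=\lambda v_i$. Detectability and connectivity make all the
$v_i$ equal, and $v\in\Z$ gives $v=0$.
\end{proof}

\section{Notes}

Can the step size in Theorem~\ref{thm:DT} be enlarged further? Not
in general, as two integrators show.

\begin{example}
Take $q=2$, $n=1$, and $A=U=Q=C_{12}=C_{21}=1$. Then $\|L\|=2$ and
$(x_1-x_2)^+=(1-2\varepsilon)(x_1-x_2)$. The systems synchronize
exactly when $\varepsilon\|L\|<2$.
\end{example}

Connectivity and detectability enter the proof of
Theorem~\ref{thm:CT} only in its last paragraph. If they are
dropped, the proof shows that the array synchronizes unless there
are a nonzero $v\in\Z$ and a $\lambda$ on the imaginary axis with
$Av_i=\lambda v_i$ and $C_{ij}(v_i-v_j)=0$ for all $i,j$.
Conversely, given such a pair, $e^{\lambda t}v$ is a solution in
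$\Z$ of constant norm, so its real or imaginary part fails to
synchronize. The resulting criterion is the eigengraph test of
\cite{tuna16}, restricted to the eigenvalues on the imaginary axis.

The remaining theorem of \cite{tuna14} (Theorem~1 there) allows an
unstable $A$ at the price of a common Lyapunov inequality. It is not
needed above, but subtracting the average shortens its proof too.
The Lyapunov function below is the original one.

\begin{theorem}\label{thm:CL}
Let $q\geq2$, $C_{ij}=C_{ji}$, and $\G$ be connected. Let
$\lambda_2$ be the smallest nonzero eigenvalue of $q^{-1}$ times the
unweighted Laplacian of $\G$. Suppose that $P=P^T>0$ and
$M:=A^TP+PA$ satisfy
\[
\delta:=\min_{C_{ij}\neq0}\lambda_{\min}(C_{ij}^TC_{ij}-M)>0\,,
\qquad \delta>(\lambda_2^{-1}-1)\sigma\,,
\]
where $\sigma:=\lambda_{\max}(M)$. Then the
systems~\eqref{eqn:system} synchronize under
$G_{ij}=\alpha P^{-1}C_{ij}^T$ for every $\alpha\geq(2q)^{-1}$.
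\end{theorem}

\begin{proof}
The deviations $e_i=x_i-\bar x$ obey
$\dot e_i=Ae_i+\alpha P^{-1}f_i(e)$. Put $V=\sum_ie_i^TPe_i$ and
$d_{ij}=e_i-e_j$. Because $\sum_ie_i=0$, we have
$\sum_ie_i^TNe_i=q^{-1}\sum_{i<j}d_{ij}^TNd_{ij}$ for every matrix
$N$. Using this for $N=M$ and $N=I$, together with
\eqref{eqn:identities}, we get
\[
\dot V\leq q^{-1}\sum_{i<j}d_{ij}^T(M-C_{ij}^TC_{ij})d_{ij}
\leq-\delta a+\sigma(\|e\|^2-a)\,,
\]
where $a:=q^{-1}\sum_{i<j,\,C_{ij}\neq0}\|d_{ij}\|^2$ lies between
$\lambda_2\|e\|^2$ and $\|e\|^2$. The bound is affine in $a$. Its
values at these endpoints are
$-(\lambda_2\delta-(1-\lambda_2)\sigma)\|e\|^2$ and
$-\delta\|e\|^2$. Both coefficients are negative, so $V$ decays
exponentially.
\end{proof}

\begin{thebibliography}{10}

\bibitem{hespanha09}
J.~P. Hespanha.
\newblock {\em Linear Systems Theory}.
\newblock Princeton University Press, 2009.

\bibitem{li11}
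Z.~Li, Z.~Duan, and G.~Chen.
\newblock Consensus of discrete-time linear multi-agent systems with
observer-type protocols.
\newblock arXiv:1102.5599, 2011.

\bibitem{scardovi08}
L.~Scardovi and R.~Sepulchre.
\newblock Synchronization in networks of identical linear systems.
\newblock arXiv:0805.3456, 2008.

\bibitem{tuna08ct}
S.~E. Tuna.
\newblock Synchronizing continuous-time neutrally stable linear
systems via partial-state coupling.
\newblock arXiv:0801.3185, 2008.

\bibitem{tuna08dt}
S.~E. Tuna.
\newblock Synchronizing discrete-time neutrally stable linear
systems via partial-state coupling.
\newblock arXiv:0801.2945, 2008.

\bibitem{tuna14}
S.~E. Tuna.
\newblock Synchronization under matrix-weighted Laplacian.
\newblock arXiv:1408.1588, 2014; {\em Automatica}, 73:76--81, 2016.
Statement numbers refer to the arXiv version.

\bibitem{tuna15}
S.~E. Tuna.
\newblock Synchronization of harmonic oscillators under restorative
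coupling with applications in electrical networks.
\newblock arXiv:1507.08428, 2015.

\bibitem{tuna16}
S.~E. Tuna.
\newblock Observability through matrix-weighted graph.
\newblock arXiv:1603.07637, 2016.

\bibitem{tuna16b}
S.~E. Tuna.
\newblock Synchronization of linear systems via relative actuation.
\newblock arXiv:1611.02350, 2016.

\bibitem{tuna18}
S.~E. Tuna.
\newblock Synchronization of small oscillations.
\newblock arXiv:1808.00322, 2018.

\end{thebibliography}

\end{document}
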